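\documentclass[12pt]{article}
\title{Migration in Mosaics and Longest Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\wid}{\operatorname{width}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{chiplemma}{The Chip Lemma}

\newcommand{\hex}[8]{%
\begin{tikzpicture}[scale=.65,baseline=(current bounding box.center)]
\path (0,0) coordinate (S) ++(#1:1) coordinate (P)
      ++(#2:1) coordinate (Q) ++(#3:1) coordinate (T);
\path (0,0) ++(#4:1) coordinate (U) ++(#5:1) coordinate (V);
\coordinate (M) at (#6);
\fill[black!30] (M) #7 -- cycle;
\draw (S)--(P)--(Q)--(T)--(V)--(U)--cycle;
\foreach \w in {#8} {\draw (M)--(\w);}
\end{tikzpicture}}

\begin{document}
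\maketitle

\begin{abstract}
Purbhoo's migration carries a Littlewood-Richardson tableau made of rhombi
from one corner of a mosaic to another. We give a simpler proof of his
theorems that the result is again such a tableau and that the operation is
invertible. When the edges in three of the six directions are shrunk to
points, migration becomes a one-line rule for rewriting a word, and this
rule preserves the lengths of longest increasing and decreasing
subsequences. The proof covers mosaics and bimosaics in all orientations,
and never compares the routes of two rhombi.
\end{abstract}

\section{Introduction}

The Littlewood-Richardson numbers describe the multiplication of Schubert
classes in the cohomology of the Grassmannian $Gr(d,n)$. They count
Littlewood-Richardson tableaux (LR-tableaux), and they also count the puzzles
of Knutson, Tao and Woodward \cite{KTW}. Purbhoo \cite{P} connected the two
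rules by means of {\em mosaics}. These are tilings in which triangles and
squares form a bent puzzle, while thin rhombi form Young diagrams in the
corners. An LR-tableau drawn on the rhombi is a {\em flock}, and
{\em migration} carries a flock to another corner, one rhombus at a time.
The main theorems of \cite{P}, Theorems~\ref{thm:flock}
and~\ref{thm:inverse} below, say that what arrives is a flock and that
migrating back undoes the operation. Purbhoo deduces from them a bijection
between puzzles and LR-tableaux, the commutativity and associativity of the
products they define, and hence both rules.

The original proof studies how each rhombus is deflected by the tiles that
its predecessors have displaced, their {\em wakes}. The Wake Crossing Lemma
is proved by inspecting the ways in which a rhombus can approach a wake. It
is applied in an induction that keeps track of which halves of which wakes
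are still undisturbed. For bimosaics one also needs to know that a bipuzzle
splits into two puzzles. We replace this by three observations.
\begin{enumerate}
\item[(i)] Being an LR-tableau is a condition on the lengths of longest
monotone subsequences in a word of row numbers, or of column numbers.
\item[(ii)] Migration acts on this word by repeated use of the rule $(*)$
below.
\item[(iii)] The rule $(*)$ preserves these lengths.
\end{enumerate}
Only (ii) involves tilings, and it is read off from the moves of a single
rhombus. The interaction between different rhombi is confined to (iii), a
short lemma about arbitrary words. We take nothing from \cite{P} except
definitions, and we use no theorems about tableaux or puzzles.

Several ingredients are borrowed. Shrinking one class of edges is the
deflation of puzzles from \cite{KTW}. The rule $(*)$ is a form of one stage
of Schensted's algorithm \cite{S}, and is close to O'Connell's description
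of that algorithm by queues in series \cite{O}. Longest monotone
subsequences have served as invariants since \cite{S}; see for instance
\cite{F} and \cite[Theorem 6.1]{TY}. The local moves themselves also occur
in the zipper update of Oxborrow and Henley for square-triangle tilings
\cite{OH}. A different translation of migration, into jeu de taquin, is
stated without proof in \cite[Section 5]{P} and is used by Azenhas,
Conflitti and Mamede \cite{ACM}. Zinn-Justin \cite{Z} proves the puzzle rule
from the integrability of a closely related tiling model, by transfer
matrices instead of migration.

\subsection{A preliminary example}

A {\bf row of piles} has one finite, possibly empty, pile of chips for each
integer. It reads a word of integers from left to right and writes a new
word, as follows.
\begin{equation}
\parbox{.8\textwidth}{\em On reading $r$: if pile $r$ is empty, write $r$;
otherwise move one chip from pile $r$ to pile $r-1$, and write $r-1$.}
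\tag{$*$}
\end{equation}
Consider the LR-tableau
\[
\begin{array}{cccc} 2\\ 1&1&2\\ \cdot&\cdot&\cdot&1\end{array}
\]
with its rows numbered from the bottom. Listing the rows of the $2$s and
then of the $1$s, each from right to left, gives the word $23\,122$. The
lattice condition amounts to the fact that no weakly increasing subsequence
is longer than the block $122$. If piles $2$ and $3$ hold one chip each and
the others are empty, the output is $12\,012$. Both blocks are still weakly
increasing, and the longest weakly increasing subsequence still has
length~$3$.

\subsection{Outline}

Section~\ref{sec:background} recalls the definitions. In
Section~\ref{sec:operations} we write out the moves of migration, check that
the operation is well defined, and state the theorems. They are proved in
Section~\ref{sec:proofs}, which has one lemma for each of (i)--(iii).
Section~\ref{sec:further} comments on the link with Schensted's algorithm.

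\section{Background and definitions}
\label{sec:background}

\subsection{Young tableaux}

Diagrams are drawn in the French convention. A filling of a skew diagram by
positive integers is {\bf semistandard} if it increases weakly eastward along
rows and strictly northward along columns. Its {\bf standard order} sorts the
boxes by their entries, and boxes with equal entries from west to east. A
semistandard filling is an {\bf LR-tableau} if it satisfies the {\bf lattice
condition}: when the rows are read from south to north, each from east to
west, one has never read more $(k{+}1)$s than $k$s, for any $k\ge1$.

\subsection{Mosaics and flocks}

Fix $0<d<n$. Let $\Omega$ be a convex polygon whose sides have lengths $d$
and $n-d$ alternately, and whose angles, in order, are either
$150^\circ,90^\circ$ taken three times, or
$150^\circ,150^\circ,150^\circ,90^\circ$ taken twice. The corners in odd
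positions of this list are the {\bf nests}. We call the other corners
{\bf joints}.

We consider edge-to-edge tilings of $\Omega$ by equilateral triangles,
squares, and rhombi with angles $30^\circ$ and $150^\circ$, all of unit side.
Let $u,v$ be the unit vectors leaving a nest along its two sides. A set of
rhombi is {\bf packed} in the nest if, in coordinates with origin at the nest
and basis $u,v$, it is the diagram of a partition. A tiling in which all
rhombi are packed in nests is a {\bf mosaic} if $\Omega$ is the hexagon, and
a {\bf bimosaic} if $\Omega$ is the octagon.

The rhombi of a nest lie in the parallelogram spanned by its two sides, and
these parallelograms meet only at joints. (The joints span one or two
equilateral triangles, and each parallelogram reaches into one of them by a
triangle with base angles less than $30^\circ$.) So the region outside the
packed rhombi is bounded by staircases, one for each nest, joined end to end.

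An {\bf orientation} of a nest is one of the four pairs $(E,N)=\pm(u,v)$,
$\pm(v,u)$. It declares $E$ to be east and $N$ to be north, so that the nest
opens northeast for the sign $+$ and southwest for the sign $-$. A
{\bf flock} $F=(\zeta,(E,N),f)$ consists of a skew diagram $\zeta$ of rhombi
in one nest, an orientation of that nest, and an LR-tableau $f$ on $\zeta$ in
this orientation. It is {\bf accessible} if the other rhombi of the nest are
packed by themselves.

\section{Operations on mosaics}
\label{sec:operations}

\subsection{Migration}

Migration is applied to an accessible flock in a mosaic or bimosaic. Its
nest is the {\bf source}, and one of the vectors $u,v$ of the source is
chosen as the {\bf direction} of migration. The rhombi travel one after
another, in decreasing standard order if the source opens northeast and in
increasing standard order otherwise. Those left behind are therefore always
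packed.

The {\bf journey} of a rhombus begins with a move at its obtuse vertex
pointing out of the source. The tiles around this vertex form a hexagon with
a rotational symmetry of order $2$ or $3$, and the {\bf move} rotates the
tiling of the hexagon. For order $3$ one takes the rotation that leaves a
side of the rhombus parallel or perpendicular to the direction of migration.
Afterwards one obtuse vertex of the rhombus is interior to the hexagon, and
the next move is made at the other one. The journey ends when the rhombus is
packed in a new nest. (In \cite{P} the next hexagon is described as the one
ahead of the rhombus; the one behind it is the one just used.)

To write out the moves, let $a,b,c$ be the unit vectors at angles
$0^\circ,60^\circ,120^\circ$, and $x,y,z$ those at
$30^\circ,90^\circ,-30^\circ$. Thus
\[ b=a+c,\qquad x=y+z. \]
Call edges parallel to $a,b,c$ {\bf even} and edges parallel to $x,y,z$
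{\bf odd}. After an isometry, possibly a reflection, the direction of
migration is $a$ and the source has sides $a$ and $-x$. Every edge is then
even or odd. Let $O$ be the joint at the end of the side $a$. Clockwise from
$O$, the sides of $\Omega$ have one of the following lists of directions,
where each pair surrounds a nest and the last nest is the source:
\[
\begin{array}{rl}
\text{(I)}  & \underline{(-y,-b)},\ (-z,c),\ (x,a);\\[3pt]
\text{(II)} & \underline{(-y,-b)},\ (-x,-a),\ (y,b),\ (x,a);\\[3pt]
\text{(III)}& (z,-c),\ \underline{(-x,-a)},\ (-z,c),\ (x,a).
\end{array}
\]
The underlined nest is the {\bf target}. All odd sides of $\Omega$ have the
same length $h$, which is $d$ or $n-d$.

The travelling rhombus has sides $a,x$ or $b,y$. Its {\bf front} is its lower
right obtuse vertex, its {\bf back} is the other obtuse vertex, and its
{\bf tail} is its lower left acute vertex. Triangles and squares can fill the
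remaining $210^\circ$ at the front only as two triangles and one square, in
one of three orders. This gives the six moves of Figure~\ref{fig:moves}. In
each of them the interior vertex is the front before the move and the back
after it. Hence every move of a journey is made at the front.

\begin{figure}[htbp]
\begin{center}
\begin{tabular}{ccc}
\hex{120}{30}{0}{0}{30}{60:1}{--(P)--(Q)--(T)}{P,T,S,U} $\mapsto$
\hex{120}{30}{0}{0}{30}{30:1}{--(S)--(U)--(V)}{S,Q,T,V}\quad &
\hex{120}{30}{0}{-30}{60}{60:1}{--(P)--(Q)--(T)}{P,T,S,V} $\mapsto$
\hex{120}{30}{0}{-30}{60}{30:1}{--(U)--(V)--(T)}{S,Q,T,U}\quad &
\hex{90}{30}{0}{0}{30}{1,1}{--(P)--(Q)--(T)}{P,T,U,V} $\mapsto$
\hex{90}{30}{0}{0}{30}{30:1}{--(S)--(U)--(V)}{S,P,Q,V}\\
(1)&(2)&(3)\\[6pt]
\hex{90}{60}{0}{0}{60}{60:1}{--(S)--(P)--(Q)}{S,Q,U,V} $\mapsto$
\hex{90}{60}{0}{0}{60}{1,1}{--(U)--(V)--(T)}{P,Q,T,U}\quad &
\hex{90}{60}{-30}{0}{30}{60:1}{--(S)--(P)--(Q)}{S,Q,T,U} $\mapsto$
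\hex{90}{60}{-30}{0}{30}{30:1}{--(S)--(U)--(V)}{S,P,T,V}\quad &
\hex{90}{60}{-30}{-30}{60}{60:1}{--(S)--(P)--(Q)}{S,Q,T,V} $\mapsto$
\hex{90}{60}{-30}{-30}{60}{30:1}{--(U)--(V)--(T)}{S,P,T,U}\\
(4)&(5)&(6)
\end{tabular}

\medskip
{\footnotesize
$\begin{array}{c|l|l|c}
&\text{before}&\text{after}&\text{tail}\\ \hline
(1)& cxa\Rightarrow cax\to bx\to acx\to axc
   & cxa\to xca\to xb\to xac\Rightarrow axc & -c\\
(2)& cxa\Rightarrow cax\to bx\to bzy\to zby
   & cxa\to xca\to xb\to zyb\Rightarrow zby & z-c\\
(3)& yxa\Rightarrow yax\to ayx\to ayzy\to axy
   & yxa\to yzya\to xya\to xay\Rightarrow axy & -y\\
(4)& yba\Rightarrow bya\to bay\to acay\to aby
   & yba\to yaca\to yab\to ayb\Rightarrow aby & a\\
(5)& ybz\Rightarrow byz\to bx\to acx\to axc
   & ybz\to yzb\to xb\to xac\Rightarrow axc & 0\\
(6)& ybz\Rightarrow byz\to bx\to bzy\to zby
   & ybz\to yzb\to xb\to zyb\Rightarrow zby & z
\end{array}$}
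\caption{The six moves, in pictures and in words. The words in a line are
edge paths with common endpoints. Each arrow pushes the path across one tile,
and the double arrow across the rhombus. The last column is the displacement
of the tail.}
\label{fig:moves}
\end{center}
\end{figure}

\begin{proposition}
\label{prop:target}
Every journey is well defined and ends in the target.
\end{proposition}

\begin{proof}
Every move except (5) advances the tail in the direction $a-y$, and (5)
cannot occur twice in succession. So after finitely many moves the front lies
on one of the staircases. The region they bound has angles at most
$210^\circ$, so its angle at the front is filled by the rhombus alone or by
the rhombus and one triangle. In the second case our rhombus would share an
edge with a packed rhombus and be its mirror image in that edge. This is
impossible, because in every rhombus the odd sides are the even sides turned
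by $+30^\circ$. The front is not a joint either, since the sides at a
$150^\circ$ joint are parallel to $a,z$ or to $b,x$. So the front fills a
notch of a staircase, and the rhombus is packed in a nest listed as $(-y,-b)$
or $(-x,-a)$.

It remains to exclude the nest $(-x,-a)$ in case (II). Let the {\em level} of
a vertex be the signed number of steps $a$ and $b$ on an edge path to it from
the corner of the source. This is well defined, since the count is zero
around every tile. The tail starts at a nonnegative level, and no move lowers
its level. But the corner of the nest $(-x,-a)$ has level $0$, so the rhombi
packed there have their tails at negative levels.
\end{proof}

\subsection{The main theorems}

Let $\lozenge'$ be the final position of $\lozenge\in\zeta$, let $\zeta'$ be
the set of these positions, and put $f'(\lozenge')=f(\lozenge)$. The target
has a unique orientation $(E',N')$ obtained by rotating $(E,N)$ through at
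most $60^\circ$. The angle is $+60^\circ$ in cases (I) and (II), and $0$ in
case (III). The result of the migration is $F'=(\zeta',(E',N'),f')$, together
with the new tiling.

\begin{theorem}[Purbhoo]
\label{thm:flock}
For every migration of an accessible flock in a mosaic or bimosaic, $F'$ is a
flock, and $\lozenge\mapsto\lozenge'$ carries the standard order of $f$ to
that of $f'$.
\end{theorem}

\begin{theorem}[Purbhoo]
\label{thm:inverse}
Migrating $F'$ from the target to the source restores $F$ and the original
tiling. In particular, migration is invertible.
\end{theorem}

\section{Proof of main theorems}
\label{sec:proofs}

Let $\inc(w)$ be the greatest length of a weakly increasing subsequence of
the word $w$, and $\dec(w)$ that of a strictly decreasing one.

\begin{chiplemma}
If a row of piles turns $w$ into $w'$, then $\inc(w')=\inc(w)$ and
$\dec(w')=\dec(w)$. The same holds for any block of consecutive letters of
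$w$ and the corresponding block of $w'$.
\end{chiplemma}

\begin{proof}
The second statement is the first with other initial piles. A step that wrote
$r$ is undone by the mirror image of $(*)$: if pile $r$ is empty then $r$ was
read, and otherwise $r+1$ was read and a chip goes back to pile $r+1$.
Reversing a word and negating its letters changes neither $\inc$ nor $\dec$.
So it suffices to show that $(*)$ never decreases them.

Take a strictly decreasing subsequence of $w$, each of whose letters is
chosen as early as possible after the previous one. Its image can fail to be
strictly decreasing only if a chosen $r+1$ is lowered and the next chosen
letter is an $r$ that is not lowered. But lowering $r+1$ puts a chip on pile
$r$, which is still there when the next $r$ is read. Thus
$\dec(w')\ge\dec(w)$.

Take a weakly increasing subsequence of $w$. For each value $r$ in it,
consider the stretch of $w$ from the first to the last chosen $r$. Until pile
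$r$ is first empty during this stretch, each $r$ is written as $r-1$. From
then on at least as many $r$s are written as are read: an $r$ is lowered only
by taking a chip from pile $r$, and an $r$ was written when that chip
arrived. So the output of the stretch has a subsequence
$r-1,\dots,r-1,r,\dots,r$ with at least as many letters as there are chosen
$r$s. These subsequences concatenate to a weakly increasing one. Thus
$\inc(w')\ge\inc(w)$.
\end{proof}

A {\bf lane} of a nest is a line of positions for rhombi, adjacent along
their odd sides. Number the lanes of the source and of the target
$1,\dots,h$ in the direction $-x$ or $-y$, whichever is parallel to these
sides. Let $w$ list the lanes from which the rhombi leave, and $w'$ the lanes
in which they arrive, both in the order of travel.

\begin{lemma}
\label{lem:deflate}
The word $w'$ is obtained by passing $w$ through $h$ rows of piles in
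succession, and then adding $h$ to every letter.
\end{lemma}

\begin{proof}
Shrink the even edges to points. That is, send each vertex to the sum of the
odd steps on an edge path to it from $O$. The odd steps around a tile sum to
zero, so this is well defined, and it extends to a continuous map $\pi$ that
is affine on each tile. It translates the odd triangles and collapses all
other tiles to edges or points. It takes $\partial\Omega$ once around the
triangle or parallelogram $\Delta$ formed by the odd sides of $\Omega$. By
counting preimages of a generic point, the odd triangles correspond
bijectively to the unit triangles of $\Delta$.

Write $x_q,y_q,z_q$ for the edges leaving a point $q$ of
$\mathbb Zx+\mathbb Zy$ in the directions $x,y,z$. If $z_q\subset\Delta$, put
one chip on $z_q$ for each square that $\pi$ maps onto it. On every other
$z_q$ put $|\zeta|$ chips. Call the image of the travelling rhombus the
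{\em token}. A move changes $\pi$ only inside its hexagon, and
Figure~\ref{fig:moves} shows its effect:
\begin{center}
\begin{tabular}{c|l|l}
move & token & chips\\ \hline
(1), (4) & stays & stay\\
(3) & $x_q\mapsto x_{q-y}$ & stay\\
(2) & $x_q\mapsto y_{q+z}$ & one is removed from $z_q$\\
(5) & $y_{q+z}\mapsto x_{q+z}$ & one is added to $z_{q+x}$\\
(6) & \multicolumn{2}{l}{the effect of (5) followed by that of (2)}
\end{tabular}
\end{center}
In move (3) the pile on $z_q$ is empty. Indeed, the two triangles of that
move lie over the two sides of $z_q$, so $z_q$ is interior to $\Delta$. A
maximal stack of parallelograms over $z_q$ would therefore have to end at
these triangles, but they are glued directly to each other.

Now give $q=-jy-rx$ the coordinates $(j,r)$, and use the same coordinates for
$x_q$ and for the pile on $z_q$. Since $z=x-y$, the table says the following.
If pile $(j,r)$ is empty, a token at $(j,r)$ steps to $(j+1,r)$. Otherwise it
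steps to $(j+1,r-1)$, and a chip moves from pile $(j,r)$ to pile $(j,r-1)$.
This is the rule $(*)$ for row $j$.

A rhombus leaving lane $r$ has its token at $(0,r)$. Suppose that it arrives
in lane $i$. In case (III) its token is then $x_{hz-ix}$, which is at
$(h,i-h)$. In cases (I) and (II) its token is $y_{-iy}$, halfway through a
step from $(i-1,1)$ to $(i,0)$. Complete this step, and continue with $(*)$
until $j=h$. This involves only piles $(j,r)$ with $r\le0$, which lie outside
$\Delta$ and have enough chips for all the tokens. So again the token reaches
$(h,i-h)$.

Thus the letters of $w$ pass one at a time through rows $0,\dots,h-1$. Each
row is affected only by the sequence of letters it receives, so we may as
well pass the whole word through one row at a time.
\end{proof}

Call a listing of the boxes of a skew diagram {\bf standard} if each box
precedes all other boxes weakly northeast of it. The standard order of a
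semistandard filling is such a listing. A subsequence is {\bf southward} if
each box is weakly south of the previous one, and {\bf eastward} if each box
is strictly east of the previous one. The next lemma restates classical
facts in the form we need.

\begin{lemma}
\label{lem:width}
Fix a standard listing of a skew diagram.
\begin{enumerate}
\item[(a)] In any interval $U$ of the listing, the longest southward and the
longest eastward subsequences have the same length, which we call $\wid(U)$.
\item[(b)] Let a filling $f$ increase weakly along the listing, and put
$U_k=f^{-1}(k)$. Then $f$ is an LR-tableau with the listing as its standard
order if and only if
\[ \wid(U_k)=\wid(U_k\cup U_{k+1})=|U_k| \quad\text{for all } k\ge1. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A southward subsequence is eastward, because the listing is standard.
Conversely, suppose an eastward subsequence of $U$ has consecutive boxes
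$X,Y$ with $Y$ strictly north of $X$. The box in the row of $X$ and the column
of $Y$ belongs to the diagram and is listed between them, so it can replace
$Y$. Each replacement moves a box south, so we eventually reach a southward
subsequence of the same length.

(b) The filling increases weakly along rows and columns. The equation
$\wid(U_k)=|U_k|$ says that the $k$s lie in distinct columns and are listed
from west to east. So it holds for all $k$ exactly when $f$ is semistandard
with the listing as its standard order. Assume this. Then each $U_k$ is
southward by (a). So for each row $\rho$, the $k$s weakly north of $\rho$
followed by the $(k{+}1)$s weakly south of $\rho$ form a southward sequence,
and every southward subsequence of $U_k\cup U_{k+1}$ lies in one of these.
Hence $\wid(U_k\cup U_{k+1})=|U_k|$ exactly when, for every $\rho$, there are
at most as many $(k{+}1)$s weakly south of $\rho$ as $k$s strictly south of
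$\rho$. This is the lattice condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flock}]
List $\zeta$ in the standard order of $f$, and $\zeta'$ in the corresponding
order. Each rhombus is packed in the target when it arrives, so $\zeta'$ is a
skew diagram. Of the source and the target, one opens northeast and the other
southwest, so the listing of $\zeta'$ is standard. The lanes are rows of both
diagrams or columns of both, and they are numbered in the same compass
direction.

If the source opens southwest, the rhombi travel in the listed order, and the
lanes are rows numbered southward or columns numbered westward. For rows, a
subsequence is southward exactly when its lane numbers increase weakly. For
columns, it is eastward exactly when they decrease strictly. So the width of
an interval of $\zeta$ or $\zeta'$ is $\inc$ (for rows) or $\dec$ (for
columns) of the corresponding block of $w$ or $w'$. If the source opens
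northeast, the order of travel and the compass direction of the numbering are
both reversed, and the conclusion is the same.

By Lemma~\ref{lem:deflate} and the Chip Lemma, corresponding intervals of
$\zeta$ and $\zeta'$ therefore have equal widths. The theorem follows from
Lemma~\ref{lem:width}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
The flock $F'$ is accessible, since its rhombi were the last to arrive. The
two nests open in opposite compass directions and the standard order is
preserved, so the rhombi leave the target in the reverse of their order of
arrival. The return migration has direction $y$ in cases (I) and (II), and
$-a$ in case (III). It therefore allows the same two types of rhombus, and
exchanges the same two tilings of each hexagon in Figure~\ref{fig:moves}. It
begins at the back of the rhombus, so it undoes the moves of the journey from
last to first. Thus the journeys are undone one by one, and the orientation
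is rotated back to $(E,N)$.
\end{proof}

\section{Further connections}
\label{sec:further}

\subsection{Migration and Schensted insertion}

For a hexagonal mosaic, the piles in $\Delta$ are those with $j\ge0$, $r\ge1$
and $j+r\le h$. If pile $(j,r)$ is read as the number of entries $h-j$ in row
$r$ of a tableau, then $(*)$ is the rule for reverse row insertion.
Theorem~\ref{thm:flock} is in this sense the counterpart for mosaics of the
results of Thomas \cite{T} and White \cite{W} on insertion and LR-tableaux.
Our proof does not use this interpretation. The Chip Lemma holds for
arbitrary piles, so we never need the inequalities that characterise the
piles coming from a mosaic.

The proof also gives a little more than Theorem~\ref{thm:flock}. The equality
of widths used only that the listing of $\zeta$ is standard. So any
semistandard filling can be migrated in the same way. It arrives
semistandard, and for each $k$ it satisfies the lattice condition for $k$ and
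$k+1$ on arrival if and only if it did so on departure.

\subsection{A question}

Purbhoo \cite[Section 5.2]{P} asks for a direct way to tell whether a
sequence of migrations that returns all flocks to their original positions
and orientations also restores the mosaic. Can this be read off from the
chips? Our description does not settle it, because migrations between
different pairs of nests use piles on different edges.

\end{document}
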